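\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\QM}{\widetilde{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Positivity of extremal quasimodular forms]
{Wronskians and the positivity of extremal quasimodular forms}
\author{Claude}
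\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko and Koike conjectured that the normalized extremal quasimodular
forms of weight greater than $2$ and depth $1\leq r\leq 4$ have positive
Fourier coefficients. This is known in depth $1$. We prove it in depth
$2$ for every weight, and in depths $3$ and $4$ for every sufficiently
large weight. With a theorem of Grabner, it follows that at most
finitely many coefficients, in all weights and all four depths together,
can violate the conjecture. The proofs rest on quotients of Wronskians,
which relate the extremal forms of different weights.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Quasimodular forms occur as generating functions in enumerative geometry
and in the theory of partitions (see \cite{KZ}). The signs of their
coefficients also matter in analysis, where they yield the inequalities
behind the optimal sphere packings in dimensions $8$ and $24$
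\cite{Lee1} and bounds for the sign uncertainty principle \cite{Lee2}.
The coefficients of a cusp form change sign infinitely often. In
contrast, a quasimodular form can vanish to high order at infinity and
still have positive coefficients. A simple example is
$$
\sum_{n\geq 1}\frac{n\sigma_5(n)-n^2\sigma_3(n)}{30}\,q^n
=q^2+16q^3+102q^4+416q^5+\cdots,
$$
where $q:=e^{2\pi i\tau}$ and $\sigma_l(n):=\sum_{d\mid n}d^l$.

Orders of vanishing are controlled by Wronskians. Milas, Mortenson and
Ono \cite{MMO} studied the $\SL_2(\Z)$--module spanned by the
Andrews--Gordon series. Its Wronskian is a power of Dedekind's
$\eta$--function, and dividing a second Wronskian by it produces a
holomorphic modular form of level one. Here we use quotients of this
kind to study a positivity conjecture of Kaneko and Koike.

Let $E_l$ be the Eisenstein series of weight $l$ with constant term $1$,
let $\Delta=\eta^{24}$ and $j=E_4^3/\Delta$, and let $M_w$ be the space
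of modular forms of even weight $w$ on $\SL_2(\Z)$. The quasimodular
forms of weight $w$ and depth at most $r$ form the space
$$
\QM_w^{r}:=M_w\oplus E_2M_{w-2}\oplus\cdots\oplus E_2^rM_{w-2r}.
$$
Put $\nu(w,r):=\dim\QM_w^r-1$. For $1\leq r\leq 4$, Pellarin \cite{P}
showed that this space contains a unique form
\begin{equation}
X_{w,r}=\sum_{n\geq\nu(w,r)}a_{w,r}(n)q^n
\qquad\text{with}\quad a_{w,r}(\nu(w,r))=1.
\end{equation}
These are the {\it extremal} quasimodular forms of \cite{KK}. The
following is the positivity assertion in Conjecture~2 of that paper.

\begin{conjecture}[Kaneko--Koike]
If $1\leq r\leq 4$ and $w>2$, then $a_{w,r}(n)>0$ for every
$n\geq\nu(w,r)$.
\end{conjecture}

Grabner \cite{G2} proved that each of these forms has at most finitely
many non-positive coefficients, and he confirmed the conjecture by
computer for $w\leq 200$. The range of $n$ left open by his theorem
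depends on the weight. Lee \cite[Corollary 4.4]{Lee1} proved the
conjecture in depth $1$. To our knowledge (see also
\cite[Section 3.2]{Lee2}), it has not been established for infinitely
many weights in any other depth. Our first result settles depth $2$.

\begin{theorem}\label{depth2}
If $w\geq 4$ is even, then $a_{w,2}(n)>0$ for every $n\geq\nu(w,2)$.
\end{theorem}

\begin{example}
The proof expresses the coefficients in weight $w+4$ as positive
combinations of those in weight $w$, when $4\mid w$. We have
$X_{4,2}=q+6q^2+\cdots$, and $X_{8,2}$ is the series displayed above.
The first two relations are
$$
105\,a_{8,2}(2)=105\,a_{4,2}(1),\qquad
105\,a_{8,2}(3)=1088\,a_{4,2}(1)+\tfrac{296}{3}\,a_{4,2}(2).
$$
\end{example}

Our main result concerns the two remaining depths.

\begin{theorem}\label{large}
There is a constant $w_0$ with the following property. If
$r\in\{3,4\}$ and $w\geq w_0$ is even, then $a_{w,r}(n)>0$ for every
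$n\geq\nu(w,r)$.
\end{theorem}

Together with the results of Grabner and Lee, these theorems give the
following.

\begin{corollary}
There are at most finitely many triples $(r,w,n)$ for which the
conjecture of Kaneko and Koike fails.
\end{corollary}

We do not compute $w_0$. In depths $3$ and $4$ we therefore fall short
of the full conjecture by finitely many weights.

Wronskians of extremal forms were already used by Pellarin \cite{P} and
Grabner \cite{G1} to obtain their existence and their differential
equations. For Theorem~\ref{large} we show that the quotients of these
Wronskians converge as the weight grows. The limit gives an explicit
algebraic modular form $Y$ of weight $12$ whose $k$-th power governs
$X_{12k,r}$. For $r=3$ it is a power of the generating function of
$3$-core partitions. For $r=4$ it is not single-valued on the upper
half-plane, but it is very close to a power of the generating function
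of $4$-cores. This allows us to apply the saddle point method, in the
manner of Hayman \cite{H}, uniformly in $n$.

Section~\ref{sec:wronsk} treats the Wronskians and proves
Theorem~\ref{depth2}. Section~\ref{sec:prelim} constructs $Y$.
Sections~\ref{sec:dom} and~\ref{sec:cusp} contain the estimates on
horizontal lines and near the cusp $0$, and Theorem~\ref{large} is
proved in Section~\ref{sec:proof}. We close with a question in
Section~\ref{sec:question}.

\section{Wronskians and the proof of Theorem~\ref{depth2}}
\label{sec:wronsk}

Let $D:=q\,\frac{d}{dq}$. For $f\in\QM_w^r$ there are holomorphic
$q$-series $f^{[0]}=f,f^{[1]},\dots,f^{[r]}$ such that
\begin{equation}\label{law}
f(\gamma\tau)=(c\tau+d)^w\sum_{l=0}^r f^{[l]}(\tau)
\Big(\frac{c}{c\tau+d}\Big)^l
\end{equation}
for every $\gamma\in\SL_2(\Z)$ with bottom row $(c,d)$. We let
$\SL_2(\Z)$ act on $f$ in weight $w-r$. Accordingly we use the Serre
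derivative
$$
\partial f:=Df-\frac{w-r}{12}E_2f.
$$
It commutes with this action and maps $\QM_w^r$ to $\QM_{w+2}^r$
(see \cite{KK}). The next lemma is essentially contained in \cite{P} and
\cite{G1}.

\begin{lemma}\label{wronsk}
Suppose that $1\leq r\leq 4$.
\begin{enumerate}
\item A non-zero form in $\QM_w^r$ vanishes at infinity to order at most
$\nu(w,r)$, and $\nu(w,r)=\dim M_{(r+1)w}-1$.
\item Suppose that $\nu:=(r+1)w/12$ is an integer, and let $f=X_{w,r}$.
Every $F\in\QM_{w+2e}^r$ of order at least $\nu$ can be written as
$$
F=\sum_{l=0}^r m_l\,\partial^lf,\qquad m_l\in M_{2e-2l}.
$$
\item This form $f$ and all of its $\SL_2(\Z)$--translates satisfy
\begin{equation}\label{ode}
D^{r+1}f=\frac{w}{12}\sum_{l=0}^r(-1)^l\binom{r+1}{l+1}\binom{w-1}{l}
(D^lE_2)(D^{r-l}f).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{law}), the translate of $f$ by $\gamma$ is
$\sum_l f^{[l]}c^l(c\tau+d)^{r-l}$. The $r+1$ coefficients of this
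binary form in $(c,d)$ make up a vector $\mathbf f$, one of whose
entries is $f$. It transforms by the $r$-th symmetric power of the
standard representation. That representation is irreducible, so the
entries are linearly independent if $f\neq0$. Hence the Wronskian
$$
\calW:=\det(\mathbf f,\partial\mathbf f,\dots,\partial^r\mathbf f)
$$
is a non-zero element of $M_{(r+1)w}$ whose order is at least that of
$f$. One checks that $\dim\QM_w^r=\dim M_{(r+1)w}$ for $0\leq w\leq10$,
and both sides increase by $r+1$ when $w$ increases by $12$. This proves
(1).

In (2), it follows that $\calW$ is a multiple of $\Delta^\nu$. Solve
$\mathbf F=\sum m_l\partial^l\mathbf f$ by Cramer's rule. Each $m_l$ is
the quotient by $\calW$ of a determinant which is a modular form of
order at least $\nu$. Thus $m_l\in M_{2e-2l}$.

Taking $F=\partial^{r+1}f$ gives a monic modular differential equation
satisfied by the entries of $\mathbf f$. They lie in $\C[[q]][\tau]$, so
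the exponents at infinity are non-negative integers. One exponent is
$\nu$, and their sum is $\nu$ because $M_2=0$. The exponents are
therefore $\nu,0,\dots,0$. Since $M_4,\dots,M_{10}$ are one-dimensional,
they determine the equation. Finally, (\ref{ode}) is a monic modular
differential equation in weight $w-r$ (it is given by the Kaneko--Koike
operator, see \cite{KK}, \cite{NSZ}), and it has the same exponents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth2}]
We have $X_{4,2}=\sum n\sigma_1(n)q^n$. Suppose that $w=4\nu\geq4$, and
that $f=X_{w,2}=\sum a(n)q^n$ has $a(n)>0$ for $n\geq\nu$. We treat the
weights $w+2$ and $w+4$. In the sums below $m=n-h$ and
$1\leq h\leq n-\nu$.

The $n$-th coefficient of $\partial f$ is
$$
\Big(n-\frac{w-2}{12}\Big)a(n)+2(w-2)\sum_h\sigma_1(h)a(m),
$$
which is positive for $n\geq\nu$ (compare \cite{Lee1}). By
Lemma~\ref{wronsk}\,(1), $\partial f$ is a positive multiple of
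$X_{w+2,2}$.

Following \cite{KK} and \cite{G1}, we next consider
$$
\sum b(n)q^n:=\frac{w(w+1)}{36}E_4f-\partial^2f\ \in\ \QM_{w+4}^2.
$$
Using $E_2^2=E_4+12DE_2$, we find that
\begin{multline*}
b(n)=-(n-\nu)\Big(n+\frac{w+2}{12}\Big)a(n)\\
+\sum_h\Big(5w(w+2)\sigma_3(h)
+2(w-1)\big((w-2)h-2m\big)\sigma_1(h)\Big)a(m).
\end{multline*}
In particular $b(n)=0$ for $n\leq\nu$. We eliminate the negative first
term by means of (\ref{ode}), which states that
$$
n^2(n-\nu)a(n)=-w\sum_h\sigma_1(h)
\big(6m(n-wh)+(w-1)(w-2)h^2\big)a(m).
$$
The result has the form $b(n)=\sum_hH(n,h)a(m)$. For $n>\nu$ we have
$n\leq n+\frac{w+2}{12}\leq\frac43n$, and so
\begin{multline*}
\frac{H(n,h)}{\sigma_1(h)}\geq
5w(w+2)\frac{\sigma_3(h)}{\sigma_1(h)}+2(w-1)(w-2)h+(2w+4)m\\
-\frac{8w^2hm}{n}+\frac{w(w-1)(w-2)h^2}{n}.
\end{multline*}
If $h\geq2$, then $\sigma_3(h)\geq\frac32h\sigma_1(h)$. Indeed this is an
equality for $h=2$, while $\sigma_1(h)\leq h(h+1)/2\leq\frac23h^2$ for
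$h\geq3$. The right hand side is then at least
$h(\frac32w^2+9w+4)>0$. If $h=1$, it exceeds $2wn+w^3/n-w^2>0$.
Hence $b(n)>0$ for all $n\geq\nu+1$, and the series is a positive
multiple of $X_{w+4,2}$. The theorem follows by induction.
\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{large}}
\label{sec:prelim}

From now on $r\in\{3,4\}$. We always write
\begin{equation}\label{coords}
\tau=x+iy,\qquad z=-1/\tau=x'+it,\qquad T=1/y=t+x'^2/t.
\end{equation}

\subsection{The limiting equation}

Take $w=12k$ in (\ref{ode}), and write the equation in powers of
$\nabla:=\partial/k$. The coefficient of $\nabla^{r+1-l}$ is a multiple
of $E_{2l}$ determined by the exponents. As $k\to\infty$, the constant
terms of these coefficients tend to the coefficients of $(s-r)(s+1)^r$.
The coefficients themselves therefore tend to those of
\begin{equation}\label{P}
P(s):=s^{r+1}-\sum_{l=2}^{r+1}(l-1)\binom{r+1}{l}E_{2l}\,s^{r+1-l}.
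\end{equation}
To find its roots, define
$$
R(\zeta):=K\,\frac{(\zeta+\alpha)^3(\zeta+1)^{r-2}}{\zeta},\qquad
(K,\alpha):=\begin{cases}(3^9,\ 1/9)&\text{if } r=3,\\
(2^83^{12}/5^5,\ 2/27)&\text{if } r=4,\end{cases}
$$
and put $\beta:=K\alpha^3$. We have
\begin{equation}\label{belyi}
R(\zeta)-1728=\frac{\beta}{\zeta}\cdot
\begin{cases}(1-18\zeta-27\zeta^2)^2&\text{if } r=3,\\
(1-28\zeta-54\zeta^2)^2(1+\frac{27}{32}\zeta)&\text{if } r=4.\end{cases}
\end{equation}
By the Riemann--Hurwitz formula, $R$ is ramified only over $0$, $1728$
and $\infty$. Let $\zeta_1,\dots,\zeta_{r+1}$ be the roots of
$R(\zeta)=j(\tau)$, and put
$$
Y_l:=K\Delta\zeta_l^{\,r},\qquad s_l:=rD\log\zeta_l.
$$
Near infinity one root is $\beta q+\cdots$, and the others are
asymptotic to the $r$-th roots of $1/(Kq)$. We write $\zeta$, $Y$ and
$s$, without an index, for the first branch. Note that $D\log Y=s+E_2$.

\begin{lemma}\label{roots}
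The $s_l$ are the roots of $P$, and $P$ is irreducible over
$\C(E_4,E_6)$. The branch $s$ continues along the whole positive
imaginary axis. There it is a simple real root, and all other roots have
smaller real part. Moreover,
$$
m(T):=T^{-12}Y(i/T)
$$
has positive logarithmic derivative, and $m(T)\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The ramification indices of $R$ over $0$ and $1728$ do not exceed those
of $j$, so the $s_l$ are locally bounded. At infinity they tend to
$r,-1,\dots,-1$. Their elementary symmetric functions are thus
holomorphic modular forms of weight at most $10$, and these are
determined by their constant terms. This gives (\ref{P}). The $\zeta_l$
are permuted transitively by monodromy, and $s$ differs from the other
$s_l$. Hence $P$ is irreducible.

Letting $k\to\infty$ directly in (\ref{ode}), we see that
$P(-\omega-E_2)=0$ is equivalent to
\begin{equation}\label{omega}
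\omega+(r+1)E_2=\sum_{l=1}^r\binom{r+1}{l+1}\frac{12^l}{l!}
(-D^lE_2)\,\omega^{-l}.
\end{equation}
On the imaginary axis every $-D^lE_2$ with $l\geq1$ is positive. So
(\ref{omega}) has a unique positive root $\omega_0$, and it is simple.
If a root $\omega$ has $\Re\omega\geq\omega_0$, then comparing the real
parts of the two sides gives $\omega=\omega_0$. Thus $P$ has a unique
root of least real part, and it is simple and real.

The roots at $i/T$ are $-T^2$ times those at $iT$. The same statement
therefore holds for the root of greatest real part, which is $s$ near
infinity. This also gives $(\log m)'(T)=2\pi\omega_0(iT)>0$. Finally,
$m(T)$ is one of the $Y_l(iT)$, and each of these tends to $0$ or $1$.
\end{proof}

Let $\calT_1$ be the triangle $0\leq x\leq\frac12$, $|\tau|\geq1$. For
$2\leq l\leq r+1$, let $\calT_l$ be the triangle
$$
-\tfrac{l-1}{2}\leq x'\leq-\tfrac{l-2}{2},\qquad |z-n|\geq1
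\quad\text{for all } n\in\Z.
$$
The function $j$ maps the interior of each of them onto a half-plane.
For $l=1,2,3,4$, the common side of $\calT_l$ and $\calT_{l+1}$ lies over
\begin{equation}\label{sides}
(0,1728),\qquad(-\infty,0),\qquad(1728,\infty),\qquad(-\infty,0)
\end{equation}
respectively. Let $\calD:=\calT_1\cup\dots\cup\calT_{r+1}$. The first
four triangles fill the region $0\leq x\leq\frac12$,
$|\tau-\frac13|\geq\frac13$. The following ordering of sheets is of a
kind familiar from Hermite--Pad\'e approximation (see \cite{NS}).

\begin{lemma}\label{sheets}
The branch $\zeta$ maps the interior of $\calD$ conformally onto the
upper half-plane. In the interior of $\calT_l$ the $r+1$ roots have
distinct absolute values, and $|\zeta|$ is the $l$-th smallest.
\end{lemma}

\begin{proof}
On the upper half-plane, $\arg R$ is harmonic. Its boundary values on
$(0,\infty)$, $(-\alpha,0)$, $(-1,-\alpha)$ and $(-\infty,-1)$ are $0$,
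$-\pi$, $2\pi$ and $r\pi$. For $1\leq l\leq r+1$, let $Z_l$ be the
non-empty set where $(l-2)\pi<\arg R<(l-1)\pi$. Since $R$ has degree
$r+1$ and real critical values, it maps each $Z_l$ conformally onto a
half-plane.

By (\ref{belyi}), the interval $(0,\infty)$ covers $(1728,\infty)$ twice,
and $(-1,-\alpha)$ covers $(0,1728)$ twice. The sides of the $Z_l$ which
are not on the real axis therefore join consecutive regions over the
intervals (\ref{sides}). This proves the first assertion.

On a circle centered at $0$, the function $|R(\zeta)|$ decreases strictly
with $|\arg\zeta|$. So two distinct roots with the same absolute value
are complex conjugate, which forces $j$ to be real. The rank of $|\zeta|$
among the roots is thus constant on each $Z_l$. Different regions have
different ranks. Along the common side of $Z_l$ and $Z_{l+1}$ the two
corresponding roots become conjugate, and no third root has their
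absolute value. Their ranks are therefore consecutive. Since $Z_1$ has
rank $1$, the region $Z_l$ has rank $l$.
\end{proof}

We extend $Y$ to the mirror image of $\calD$ by
$Y(-\bar\tau)=\overline{Y(\tau)}$.

\subsection{Limits of quotients of Wronskians}

Fix $e\in\{0,\dots,6\}$, and let $w=12k+2e$. Since
$Y=K\beta^rq^{r+1}+\cdots$, it is convenient to put
$$
f_k:=(K\beta^r)^kX_{12k,r},\qquad X:=(K\beta^r)^kX_{w,r}.
$$
Lemma~\ref{wronsk} gives
\begin{equation}\label{quot}
X=\sum_{l=0}^r m_{l,k}\nabla^lf_k,\qquad m_{l,k}\in M_{2e-2l}.
\end{equation}
We say that a limit holds {\it near the axis} if, for every $y_0>0$, it
holds uniformly on a half-plane $y\geq y_1$ and on a strip
$|x|\leq c$, $y\geq y_0$, for suitable $y_1$ and $c>0$.

\begin{lemma}\label{limit}
As $k\to\infty$, the following are true.
\begin{enumerate}
\item The polynomials $\sum_l m_{l,k}S^l$ converge to a polynomial
$p(S)$. The constant term $p_\infty$ of the $q$-series $p(-1)$ is not
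zero.
\item Near the axis, $f_k$ and $X$ have no zeros for large $k$, and
$$
\nabla^lf_k/f_k\to s^l,\qquad X/f_k\to p(s),\qquad
k^{-1}D\log X\to D\log Y.
$$
\item If $e=6$, then $K\beta^rp(s)=Y$. That is, $f_{k+1}/f_k\to Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $v_k:=(f_k,\nabla f_k,\dots,\nabla^rf_k)$ satisfies
$Dv_k=kB_kv_k$. Here $B_k$ tends to $E_2$ plus the companion matrix of
$P$. By Lemma~\ref{roots}, near the axis this limit has the simple
eigenvalue $s+E_2$, whose real part exceeds all the others by a fixed
amount.

Decompose $v_k$ along the eigenvector $(1,s,\dots,s^r)$ and the invariant
complement, using a smoothly varying adapted norm. Let $\varrho$ be the
ratio of the norms of the second and first parts. As long as
$\varrho\leq1$, we have
\begin{equation}\label{cone}
-\frac{d\varrho}{dy}\leq k\big(-c\varrho+o(1)\big)
\end{equation}
on vertical lines, with $c>0$. At $q=0$ we have $\varrho=o(1)$, because
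$f_k$ has order $(r+1)k$. Hence $\varrho=o(1)$ throughout. This proves
the assertions on $f_k$ in (2).

Scale the coefficient vectors $(m_{l,k})_l$ to have norm $1$, and let
$p\neq0$ be a limit point of the resulting polynomials. The quotient
$X/f_k$ has order $J:=\dim M_{2e(r+1)}-1$, so $p(s)$ has order at least
$J$. Since $P$ is irreducible, $\prod_lp(s_l)$ is a non-zero element of
$M_{2e(r+1)}$. Its order is at least $J$, and therefore
\begin{equation}\label{norm}
\prod_lp(s_l)=\text{const}\cdot\Delta^JE_h,\qquad
h\in\{0,4,6,8,10,14\},
\end{equation}
where $E_0:=1$. It follows that $p(s)$ has order exactly $J$ and that
$p_\infty\neq0$. The leading coefficient of $X/f_k$ is $1$, so the
unscaled coefficient vectors are bounded. They have only one limit
point, since the difference of two would give an order greater than $J$.
This proves (1).

On the imaginary axis (\ref{norm}) can vanish only at $i$, and only
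simply. At $i$ the numbers $\pm s$ are distinct simple roots of $P$, and
$p(-s)=\pm p(s)$. A zero of $p(s)$ at $i$ would thus be a multiple zero
of (\ref{norm}). So $p(s)$ does not vanish on the axis, and (2) follows.

For $e=6$, the differences $D\log f_{k+1}-D\log f_k$ tend to
$D\log p(s)$, while $k^{-1}D\log f_k\to D\log Y$. The two limits agree,
and comparing leading coefficients gives (3).
\end{proof}

In particular, for each $y_0>0$ and large $k$ we have $X(iy)>0$ for
$y\geq y_0$. Also $X(iy)^{1/k}\to Y(iy)$ locally uniformly.

\subsection{Upper bounds}

Let $t^*=t^*(\tau)\geq\sqrt3/2$ be the largest imaginary part in the
$\SL_2(\Z)$--orbit of $\tau$. If $|x|\leq\frac12$ and $y\leq\frac13$,
then
\begin{equation}\label{tstar}
t^*=t\qquad\text{or}\qquad t^*\leq T/4,
\end{equation}
according as the maximum is attained with $|c|=1$ or $|c|\geq2$. Define
$$
M(t):=\max\{|Y_l(\tau)|:\ \Im\tau=t,\ 1\leq l\leq r+1\}.
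$$
The function $\log\max_l|Y_l|$ is subharmonic and periodic, and it tends
to $0$ at infinity. Hence $\log M$ is convex and non-increasing, and
$M(t)\to1$.

\begin{lemma}\label{upper}
As $k\to\infty$, the following are true.
\begin{enumerate}
\item If $\tau_0$ lies in $\calD$ or its mirror image, and if
$\varrho>|Y(\tau_0)|$, then $X=O(\varrho^k)$ uniformly near $\tau_0$.
\item Uniformly on the upper half-plane, we have
$$
|X(\tau)|\leq e^{o(k)}\,\frac{(t^*/y)^{w/2}}{t^*}\,M(t^*)^k.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate (\ref{quot}) with $e=6$, and reduce by (\ref{ode}). This
gives $v_{k+1}=A_kv_k$ with holomorphic matrices $A_k$. By
Lemma~\ref{limit}, they converge locally uniformly to the matrix $A$ of
multiplication by $K\beta^rp(S)$ modulo $P(S)$. The eigenvalues of $A$
are the $Y_l$.

We use the argument of Poincar\'e and Perron with a parameter. Suppose
that no eigenvalue of $A(\tau_0)$ has absolute value $\varrho$. On a
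small disk $U$ about $\tau_0$, choose a holomorphic frame and norms such
that $A=A^-\oplus A^+$ and
$$
\|A^-\|<\varrho<\|(A^+)^{-1}\|^{-1}.
$$
For $k\geq k_0$, pulling back by $A_k$ contracts the set of graphs of
linear maps of norm at most $1$ from the first summand to the second.
There is thus a unique sequence of such graphs $\mathcal G_k$ with
$A_k\mathcal G_k\subset\mathcal G_{k+1}$. They are holomorphic in $\tau$
and tend to the first summand. A solution starting outside
$\mathcal G_{k_0}$ grows faster than $\varrho^k$.

Consequently, if $v_k=O(\varrho^k)$ on a non-empty open subset of $U$,
then $v_{k_0}\in\mathcal G_{k_0}$ on all of $U$. In that case
$v_k=O(\varrho_1^k)$ uniformly near any $\tau_1\in U$, for every
$\varrho_1$ exceeding the spectral radius of $A^-(\tau_1)$.

Consider the set of $\tau_0\in\calD$ at which the bound in (1) holds for
$v_k$. It contains the points near infinity by Lemma~\ref{limit}, and it
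is closed by the preceding paragraph. Suppose that $\tau_0$ belongs to it
and is interior to $\calT_l$, or to the common side of $\calT_{l-1}$ and
$\calT_l$. Choose $\varrho$ slightly larger than $|Y(\tau_0)|$. By
Lemma~\ref{sheets}, the spectral radius of $A^-$ on $U\cap\calT_l$ is
$|Y|$. So the set contains $U\cap\calT_l$. By induction on $l$ it is all
of $\calD$, and (\ref{quot}) gives (1).

The recursion also gives $|X|\leq e^{o(k)}\max_l|Y_l|^k$ locally
uniformly everywhere. Apply this at $\gamma\tau$ for $r+1$ matrices with
distinct ratios $d/c$, and solve (\ref{law}) for the $X^{[l]}(\tau)$.
Since $\max_l|Y_l|$ has weight $12$, the same bound holds for every
$X^{[l]}$. By the maximum principle, $|X^{[l]}|\leq e^{o(k)}M(t_0)^k$ on
each fixed half-plane $\Im\tau\geq t_0$. For $l=0$, Schwarz's lemma gives
an extra factor $e^{-2\pi(\Im\tau-t_0)}$.

Finitely many values of $t_0$ approximate $M$ on $[\sqrt3/2,\infty)$ to
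any given accuracy. Now (2) follows from (\ref{law}) at a point $\tau_1$
of the orbit with $\Im\tau_1=t^*$, because $|c/(c\tau_1+d)|\leq1/t^*$.
\end{proof}

\section{The Dominance of the Imaginary Axis}\label{sec:dom}

Let $\calE$ be the set of $\tau$ with $|x|\leq\frac12$ for which either
$y\geq\frac13$, or else $t\geq2$ and $|x'|\leq r/2$. It is contained in
the union of $\calD$ and its mirror image.

\begin{proposition}\label{dom}
Suppose that $y>0$ and $|x|\leq\frac12$.
\begin{enumerate}
\item If $\tau\in\calE$, then $|Y(\tau)|\leq Y(iy)e^{-cx^2}$, where
$c=c(y)>0$. Moreover, the coefficient of $q^{r+2}$ in $Y$ is positive.
\item If $\tau\notin\calE$, then $(t^*/y)^6M(t^*)<Y(iy)$.
\end{enumerate}
\end{proposition}

Recall that $C_r:=\eta(r\tau)^r/\eta(\tau)$ is, up to a power of $q$, the
generating function of $r$-core partitions \cite{GKS}. For $r=4$ we begin
with a comparison of $Y$ and $C_4^8$. Put
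$$
\mu(q):=\prod_{n\text{ odd}}\Big(\frac{1-q^n}{1+q^n}\Big)^8
=\exp\Big(-16\sum_{n\text{ odd}}\frac{\sigma_1(n)}{n}q^n\Big).
$$
The transformation law of the modular $\lambda$--function gives
$\mu(q)=1-\mu(Q)$, where $Q=e^{\pi iz/2}$.

\begin{lemma}\label{core}
If $r=4$, then on $\calE$ we have $Y=\text{\rm const}\cdot C_4^8e^{\Psi}$,
where
$$
\Psi=\sum_{l\geq1}d_l\,(0.072\,\mu(q))^l,\qquad d_l\in\mathbb R,\qquad
\sum_{l\geq1}l\,d_l^2<0.29^2.
$$
If $\psi_n$ are the coefficients of $\Psi$ as a power series in either
$q$ or $Q$, then
\begin{equation}\label{psi}
\sum_nn^2|\psi_n|\rho^n\leq\begin{cases}6\rho&\text{if }0\leq\rho\leq0.095,\\
1.25\rho&\text{if }0\leq\rho\leq0.0433.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The function $u:=(\eta(4\tau)/\eta(\tau))^8$ is a Hauptmodul for
$\Gamma_0(4)$, and we have $1+16u=1/\mu(q)$ and $\Delta u^4=C_4^8$. It
maps the region $0<x<\frac12$, $|\tau-\frac14|>\frac14$ conformally onto
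the upper half-plane. This region consists of $\calD$ and one further
triangle, with a vertex at the cusp $\frac12$.

The group $\Gamma_0(2)$ acts through $u\mapsto-\frac1{16}-u$, which
exchanges the cusps $\infty$ and $\frac12$. For $y\geq\sqrt3/2$ the
product for $u$ gives $|u|<0.0045$. Hence $|1+16u|<0.072$ on the extra
triangle. By Lemma~\ref{sheets} and Schwarz reflection, $\zeta$ is a
univalent function of $W:=(1+16u)/0.072$ on $|W|>1$. It has its pole at
$\infty$ and its zero at $W_0:=1/0.072$.

Grunsky's inequality \cite[Chapter 4]{Du} states, for such a function,
that the coefficients in
$$
\log\frac{\zeta(W)-\zeta(W_0)}{W-W_0}=\text{const}+\sum_{l\geq1}g_lW^{-l}
$$
satisfy $\sum l|g_l|^2\leq-\log(1-|W_0|^{-2})<0.0052$. The left hand side
is $\log(\zeta/u)$ up to a constant, so we may take $d_l=4g_l$.

Both $\mu(q)$ and $1-\mu(q)$ are majorized coefficientwise by $\mu(-q)$.
On $\calE$ we have $|q|\leq e^{-2\pi/3}$ or $|Q|\leq e^{-\pi}$, and so
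\begin{equation}\label{xi}
0.072\,|\mu(q)|\leq0.072\,\mu(-e^{-2\pi/3})<0.538.
\end{equation}
The expansion is therefore valid on $\calE$.

Put $\xi:=0.072\,\mu(-\rho)$ and
$L_h:=16\sum_{n\text{ odd}}n^{h-1}\sigma_1(n)\rho^n$. By the
Cauchy--Schwarz inequality, the sum in (\ref{psi}) is at most
$$
0.29\Big(\sum_{l\geq1}l\,(lL_1^2+L_2)^2\xi^{2l}\Big)^{1/2}.
$$
At $\rho=0.095$ we have $\xi^2<0.113$, $L_1^2<2.5$ and $L_2<1.7$, and
this is less than $0.56$. At $\rho=0.0433$ we have $\xi^2<0.021$,
$L_1^2<0.49$ and $L_2<0.71$, and it is less than $0.053$. The sum in
(\ref{psi}) divided by $\rho$ increases with $\rho$, so (\ref{psi})
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dom}\,(1)]
If $r=3$, then $\zeta=27(\eta(3\tau)/\eta(\tau))^{12}$, and $Y$ is a
positive multiple of $C_3^{12}$. The claim follows because
$C_3=q^{1/3}(1+q+2q^2+\cdots)$ has non-negative coefficients.

Suppose that $r=4$. We use $1-\cos n\theta\leq n^2(1-\cos\theta)$
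throughout.

First let $y\geq\frac38$, so that $\rho:=|q|<0.095$. We have
$$
\log(q^{-5/8}C_4)=\sum_{n\geq1}\frac{\sigma_1(n)}{n}(q^n-4q^{4n}).
$$
Keeping the term $q$ and the negative terms, we get
\begin{align*}
8\log\frac{C_4(iy)}{|C_4(\tau)|}
&\geq8\Big(\rho-64\sum_nn\sigma_1(n)\rho^{4n}\Big)(1-\cos2\pi x)\\
&\geq7.5\rho\,(1-\cos2\pi x).
\end{align*}
By (\ref{psi}) it follows that
$\log(Y(iy)/|Y(\tau)|)\geq1.5\rho(1-\cos2\pi x)$. Letting $\rho\to0$ also
gives the claim about the coefficient.

Now let $y<\frac38$. With the Jacobi theta functions
$\theta_2(\tau)=\sum e^{\pi i(n+1/2)^2\tau}$ and
$\theta_4(\tau)=\sum(-1)^ne^{\pi in^2\tau}$, we have
$8C_4=\theta_2(\tau)\theta_2(2\tau)^2$. Since
$|\theta_2(2\tau)|\leq\theta_2(2iy)$ and
$|\theta_2(\tau)|=|\tau|^{-1/2}|\theta_4(z)|$, we obtain
\begin{equation}\label{gap}
\log\frac{Y(iy)}{|Y(\tau)|}\geq2\log\frac Tt
-8\log\frac{|\theta_4(z)|}{\theta_4(iT)}-\Re\big(\Psi(\tau)-\Psi(iy)\big).
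\end{equation}

Suppose that $t\geq2$. Then $|x'|\leq2$ on $\calE$, and
$\rho:=e^{-\pi t/2}<0.0433$. By (\ref{coords}), the first term of
(\ref{gap}) is at least $(2\log2)x'^2/t^2$. We have
$\theta_4(it)\leq\theta_4(iT)$ and
$\log\theta_4(z)=-2\sum_{n\geq1}\sum_{h\text{ odd}}e^{\pi inhz}/h$. Hence
$$
8\log\frac{|\theta_4(z)|}{\theta_4(iT)}
\leq8\cdot2.1\rho^2(1-\cos\pi x')\leq3.6\rho x'^2.
$$
Moving from $z$ to $it$ and then to $iT$, we get from (\ref{psi}) that
$$
\Re\big(\Psi(\tau)-\Psi(iy)\big)
\leq1.25\rho\Big(\frac{\pi^2x'^2}{8}+\frac\pi2(T-t)\Big)\leq2.6\rho x'^2.
$$
Since $6.2\,t^2e^{-\pi t/2}<1.1$ for $t\geq2$, the right hand side of
(\ref{gap}) is at least $x'^2/(4t^2)=x^2/(4y^2)$.

It remains to consider $\frac13\leq y<\frac38$ and $t<2$. Here
$T>\frac83$ and $t\geq\frac{12}{13}$. By (\ref{xi}) and Cauchy--Schwarz,
$|\Psi(\tau)|<0.175$. Since $0<\mu(e^{-2\pi y})<1$, we also have
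$|\Psi(iy)|<0.021$. The right hand side of (\ref{gap}) is therefore at
least
$$
2\log\frac{8}{3t}-17e^{-\pi t}-0.21.
$$
Treating $t\leq\frac43$ and $t\geq\frac43$ separately, we see that this
exceeds $0.1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dom}\,(2)]
Here $T>3$, and we must show that
$$
(t^*)^6M(t^*)<T^6m(T).
$$
Since $R(7)<e^{6\pi}<j(3i)$, the value $\zeta(i/3)$, which is the larger
positive root of $R=j(3i)$, exceeds $7$. Thus
$$
m(T)\geq m(3)\geq E_4(3i)^3(1+\alpha/7)^{-3}(8/7)^{2-r}>0.73,
$$
and so $T^6m(T)>e^6$.

On the line $\Im\tau=t_0$ we have $|j|\leq j(it_0)$ and
$|\Delta|\leq|q|\prod(1+|q|^n)^{24}$. For $|\zeta|>1$ we also have
$$
|R(\zeta)|\geq K(|\zeta|-\alpha)^3(|\zeta|-1)^{r-2}/|\zeta|.
$$
As $j(i\sqrt3/2)<2310$, all roots satisfy $|\zeta_l|<1.22$ when
$t_0=\sqrt3/2$. As $j(2i)=287496$, for $t_0=2$ they satisfy
$|\zeta_l|<3$ if $r=3$ and $|\zeta_l|<2.22$ if $r=4$. In both depths this
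gives
$$
\log M(\sqrt3/2)<6.2,\qquad\log M(2)<1.35.
$$
By convexity, for $\sqrt3/2\leq t_0\leq2$ we have
$$
\log(t_0^6M(t_0))\leq6\log t_0+6.2-4.27(t_0-\sqrt3/2)<6.
$$
This settles the case $t^*\leq2$. If $2<t^*\leq T/4$, then
$(t^*)^6M(t^*)<4^{-5}T^6$, which also suffices.

By (\ref{tstar}), the remaining case is $t^*=t>2$ and $|x'|>r/2$. By
Lemma~\ref{sheets}, $\zeta$ is the largest root on $\calT_{r+1}$. So there
is a point $\tau_1\in\calT_{r+1}$ with $\Im(-1/\tau_1)=t$ and
$$
t^6M(t)=(\Im\tau_1)^6|Y(\tau_1)|.
$$
It lies in $\calE$, and $T':=1/\Im\tau_1\leq t+r^2/(4t)<T$. By part (1)
and Lemma~\ref{roots}, we conclude that
$t^6M(t)\leq T'^6m(T')<T^6m(T)$.
\end{proof}

\section{Estimates near the Cusp $0$}\label{sec:cusp}

Coefficients with $n$ much larger than $w$ depend on the behavior of $X$
near $0$. There $r$ roots of $P$ come together, and Lemma~\ref{limit} is
not uniform. We use the signs in (\ref{ode}) instead. Define $G$,
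$\Lambda$ and $T_1$ by
$$
X(-1/z)=z^{w-r}G(z),\qquad
\Lambda(t):=ke^{-2\pi t/r}+\frac{k^{1/4}}{t},\qquad
T_1:=\frac{r}{3\pi}\log k.
$$
Note that $ke^{-2\pi T_1/r}=k^{1/3}$. All implied constants below are
independent of $k$.

\begin{lemma}\label{cusp}
There are constants $T_0,C>0$ and $0<c<1$ such that the following hold
for large $k$.
\begin{enumerate}
\item If $T_0\leq t\leq T$ and $x'\in\mathbb R$, then $G(iT)\neq0$ and
$$
|G(x'+it)|+\frac{|G'(x'+it)|}{\Lambda(t)}\ll|G(iT)|\,e^{C\Lambda(t)|x'|}.
$$
\item If $k$ and $T$ both tend to infinity, then
$|G(iT)|\geq e^{-o(k)}T^{r-1}$.
\item If $|x'|\leq c$ and $T_0\leq t\leq T_1$, then $G(x'+it)\neq0$ and
$(G'/G)(x'+it)\ll ke^{-2\pi t/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the variable is $z$. We put $Q:=e^{2\pi iz/r}$ and
$\nu:=(r+1)k$, and we let $\delta:=-\frac{1}{2\pi i}\frac{d}{dz}$. On
vertical lines $\delta=\frac{1}{2\pi}\frac{d}{dt}$. The function
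$g(z):=(z/i)^{r-12k}f_k(-1/z)$ satisfies (\ref{ode}), which becomes
\begin{equation}\label{coop}
\delta^{r+1}g+\nu\,\delta^rg=\nu\sum_{l=0}^rk^lF_l\,\delta^{r-l}g,\qquad
F_l=c_{l,k}\sum_{n\geq1}n^l\sigma_1(n)Q^{rn}.
\end{equation}
The constants $c_{l,k}$ are positive and have positive limits $c_l$.

By Lemmas~\ref{roots} and~\ref{limit}, near any fixed point $iT_0$ we
have
\begin{equation}\label{initial}
\delta^lg/(k^lg)\to\omega_0^l,
\end{equation}
where $\omega_0$ is the root of (\ref{omega}) that is positive on the
axis. It satisfies $\omega_0\sim c_r^{1/r}Q$ as $t\to\infty$. We fix a
large $T_0$. Then $g,\delta g,\dots,\delta^rg$ are positive at $iT_0$.
The $F_l$ are positive on the axis, so by (\ref{coop}) these functions
remain positive at $it$ for all $t\geq T_0$.

For a parameter $L$, define $V=(V_0,\dots,V_r)$ by
$$
V_l:=\frac{\delta^lg}{L^l}\quad(l\leq r-2),\qquad
V_{r-1}:=\frac{\delta^{r-1}g+\delta^rg/\nu}{L^{r-1}},\qquad
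V_r:=\frac{\delta^rg}{\nu L^{r-1}}.
$$
For constant $L$, equation (\ref{coop}) is the system
\begin{equation}\label{system}
\begin{aligned}
\delta V_l&=LV_{l+1}\quad(l<r-2),&\qquad
\delta V_{r-2}&=L(V_{r-1}-V_r),\\
\delta V_{r-1}&=\Phi,&\delta V_r&=-\nu V_r+\Phi,
\end{aligned}
\end{equation}
where $\Phi=L^{1-r}\sum_lk^lF_l\delta^{r-l}g$. If $k|Q|\ll L$, then
$\Phi\ll L\|V\|$.

Take $L=\Lambda(t)$, which is less than $\nu/2$. We claim that
\begin{equation}\label{axis}
\|V(it)\|\ll g(it)\qquad(t\geq T_0).
\end{equation}
Let $t_0:=\max(T_0,t-1/L)$. On $[t_0,t]$ we have $k|Q|\ll L$. This is
clear if $L\geq1$, and otherwise it holds because $t>k^{1/4}$ and
$t_0\geq t/2$. So (\ref{system}) gives $\|V(it)\|\ll\|V(it_0)\|$. If
$t_0=T_0$, then (\ref{axis}) follows from (\ref{initial}).

If $t_0=t-1/L$, then repeated integration of the positive derivatives
gives $g(it)\gg L^{-l}\delta^lg(it_0)$ for $l\leq r-1$. Moreover,
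$e^{2\pi\nu t}\delta^rg(it)$ is increasing by (\ref{coop}). Hence
$\delta^{r-1}g\gg\delta^rg(it_0)/\nu$ from height $t_0+1/\nu$ on, and
therefore $g(it)\gg V_r(it_0)$ as well. This proves (\ref{axis}).

On a horizontal line the term $-\nu V_r$ in (\ref{system}) only rotates
$V_r$. Gronwall's inequality thus gives, for $t\leq T$,
\begin{equation}\label{horizontal}
\|V(x'+it)\|\ll g(it)e^{CL|x'|}\leq g(iT)e^{CL|x'|}.
\end{equation}
By (\ref{quot}), up to a power of $i$ we have
$G=\sum_{l=0}^rb_lk^{-l}\delta^lg$. The $b_l$ are power series in $Q^r$
which converge as $k\to\infty$, and the constant term of $b_0$ tends to
$p_\infty\neq0$. Using (\ref{coop}) for $\delta^{r+1}g$, we get
\begin{equation}\label{G}
G=p_\infty g+O\big((|Q|+o(1))\|V\|\big),\qquad \delta G\ll L\|V\|.
\end{equation}
For large $T_0$, (\ref{axis}) now shows that $|G(iT)|\asymp g(iT)$. Then
(1) follows from (\ref{horizontal}) and (\ref{G}).

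For fixed $T_2\geq T_0$, positivity gives
$g(iT)\gg(T-T_2)^{r-1}\delta^{r-1}g(iT_2)$. The $k$-th root of the last
factor tends to $m(T_2)$, which tends to $1$ as $T_2\to\infty$. This
proves (2).

For (3), take the variable parameter $L=kQ$. This adds terms
$O(\|V\|)$ to (\ref{system}). They are $o(|L|\,\|V\|)$ because
$|L|\geq k^{1/3}$. We now have
$$
\Phi=L\big(c_rV_0+O((|Q|+o(1))\|V\|)\big).
$$
Up to small errors, the first $r$ components thus satisfy a cyclic system
whose eigenvalues are $c_r^{1/r}L$ times the $r$-th roots of unity. For
$|x'|\leq\frac18$, the real part of $c_r^{1/r}L$ exceeds those of the
others by a fixed multiple of $|L|$. The last component is forced by
$O(|L|\,\|V\|)$ and damped at the rate $\nu=(r+1)|L|/|Q|$.

As in (\ref{cone}), if $T_0$ is large there is a narrow cone about the
line through $(1,c_r^{1/r},\dots,c_r^{(r-1)/r},0)$ which $V$ cannot leave
as $t$ increases to $T_1$. By (\ref{initial}), $V$ starts in this cone at
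height $T_0$ for $|x'|\leq c$, with some $c>0$. Hence
$|g|\asymp\|V\|$ in the strip. Since $|L|\asymp\Lambda(t)$ there, (3)
follows from (\ref{G}).
\end{proof}

\section{Saddle points and the proof of Theorem~\ref{large}}
\label{sec:proof}

Suppose that the theorem is false. Then, for some fixed $r$ and $e$,
there is a sequence of pairs $(k,n)$ with $k\to\infty$, $n>\nu(w,r)$ and
$a_{w,r}(n)\leq0$.

By Lemmas~\ref{limit} and~\ref{cusp}, the function $X(iy)e^{2\pi ny}$ is
positive for $y>0$, and it tends to infinity as $y\to0$ and as
$y\to\infty$. Choose $y$ to be a point where it is least, and put
$$
F(x):=\frac{X(x+iy)}{X(iy)}\,e^{-2\pi inx}.
$$
Then $F(0)=1$ and $F'(0)=0$, and $a_{w,r}(n)$ is a positive multiple of
$$
I:=\int_{-1/2}^{1/2}F(x)\,dx.
$$
Passing to a subsequence, we may assume that $y$ has a limit in
$[0,\infty]$. In each case we show that $I>0$ for large $k$, which is a
contradiction.

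\subsection{The case $y\to\infty$}

By Lemma~\ref{limit}, on a fixed disk about $q=0$ we may write
$X_{w,r}=q^{\nu(w,r)}e^{k\phi_k(q)}$. The $\phi_k$ converge uniformly,
and $\phi_k'(0)$ has a positive limit by Proposition~\ref{dom}\,(1). Put
$\rho:=e^{-2\pi y}$. The condition $F'(0)=0$ says that
$$
N:=n-\nu(w,r)=k\rho\,\phi_k'(\rho).
$$
It follows that
$$
\log F(x)=N\big(e^{2\pi ix}-1-2\pi ix+O(\rho x^2)\big).
$$
Along a further subsequence, $N$ is constant or tends to infinity. In the
first case $I\to e^{-N}N^N/N!$, and in the second
$I\sim(2\pi N)^{-1/2}$.

\subsection{The case $y\to y_0\in(0,\infty)$}

By Lemma~\ref{upper} and Proposition~\ref{dom}, $F$ is exponentially
small in $k$ outside any fixed neighborhood of $x=0$. By
Lemma~\ref{limit}, near $x=0$ we have uniformly
$$
k^{-1}(\log F)''(x)\to(\log Y)''(x+iy_0).
$$
At $x=0$ the limit is a real number $-b$, and $b>0$ by
Proposition~\ref{dom}\,(1). Laplace's method gives
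$I\sim\sqrt{2\pi/(bk)}$.

\subsection{The case $y\to0$}

Now $T\to\infty$. Consider first $|x|>y/3$. Then $t^*\leq0.9T$ by
(\ref{tstar}). Lemmas~\ref{upper}\,(2) and~\ref{cusp}\,(2) give
$$
|F(x)|\leq e^{o(k)}(t^*/T)^{w/2-1}M(t^*)^k\leq e^{-k/2}(t^*/T)^2.
$$
For the last step, note that $M(t^*)$ is close to $1$ unless $t^*$ is
bounded, in which case $t^*/T\to0$. Since
$$
\int_{-1/2}^{1/2}(t^*/T)^2\,dx
\leq\int_{-1/2}^{1/2}\sum_{c\geq1}\sum_{d\in\Z}\frac{y^4}{|c\tau+d|^4}\,dx
\ll y,
$$
these $x$ contribute $O(e^{-k/2}y)$ to $I$.

For $|x|\leq y/3$, put $x=\xi y/\sqrt w$. Then $0.9T\leq t\leq T$ and
$|x'|=t|\xi|/\sqrt w$, and we have
\begin{equation}\label{F}
F(x)=\Big(1-\frac{i\xi}{\sqrt w}\Big)^{r-w}\frac{G(z)}{G(iT)}\,
e^{-2\pi inx}.
\end{equation}
Lemma~\ref{cusp}\,(1) gives
\begin{equation}\label{major}
|F(x)|\ll\exp\Big(-\frac{\xi^2}{3}+\frac{Ct\Lambda(t)}{\sqrt w}\,|\xi|\Big).
\end{equation}
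We claim that $F\to e^{-\xi^2/2}$ for each fixed $\xi$, and that
$|F|\ll e^{-\xi^2/4}$. We may assume that one of the following two
alternatives holds along the whole sequence.

Suppose that $T\geq T_1-1$. Then
$$
t\Lambda(t)\ll k^{2/5}\log k=o(\sqrt w),
$$
and the bound follows from (\ref{major}). For fixed $\xi$ we have
$|z-iT|\ll T/\sqrt w$. Integrating the bound for $G'$ in
Lemma~\ref{cusp}\,(1) shows that $G(z)/G(iT)\to1$. The same bound and
$F'(0)=0$ give $2\pi ny=w+o(\sqrt w)$. The limit now follows from
(\ref{F}).

Suppose that $T<T_1-1$. If $|\xi|\leq c\sqrt w/(2T)$, then
$|z-iT|\leq c/2$. By Lemma~\ref{cusp}\,(3) and Cauchy's estimate, in this
range we have
$$
\frac{d^2}{dx^2}\log G(z)\ll kT^4e^{-2\pi T/r}=o(kT^2).
$$
Since $F'(0)=0$, it follows that
$$
\log F(x)=(r-w)\Big(\log\Big(1-\frac{i\xi}{\sqrt w}\Big)
+\frac{i\xi}{\sqrt w}\Big)+o(\xi^2).
$$
This gives the bound in this range. It also gives the limit, because
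$\sqrt w/T\to\infty$. If $|\xi|>c\sqrt w/(2T)$, then
$$
\frac{t\Lambda(t)}{\sqrt w}\ll\sqrt w\,Te^{-1.8\pi T/r}+k^{-1/4}
=o(|\xi|),
$$
and the bound follows from (\ref{major}). This proves the claim.

By dominated convergence, $I\sim y\sqrt{2\pi/w}$. This completes the
proof of Theorem~\ref{large}. \qed

\section{A question on higher depth}\label{sec:question}

Our proof of Theorem~\ref{large} uses compactness at several points, and
it supplies no value of $w_0$. In view of Grabner's computations, the
value $w_0=202$ would complete the proof of the conjecture.

The hypothesis $r\leq4$ enters through Lemma~\ref{wronsk}. In higher
depth the Wronskian of an extremal form can have zeros in the upper
half-plane, and then the quotients in (\ref{quot}) need not be
holomorphic. The connection with core partitions may nevertheless
persist. For every $r\geq2$, the form $C_r$ has weight $(r-1)/2$ and
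order $(r^2-1)/24$ at infinity. The ratio of order to weight is
$(r+1)/12$, which is also the limit of $\nu(w,r)/w$. This suggests the
following.

\begin{question}
For which $r\geq5$ do the normalized extremal forms of depth $r$ have
positive coefficients in all sufficiently large weights?
\end{question}

\begin{thebibliography}{99}

\bibitem{Du} P. L. Duren, \emph{Univalent functions}, Springer, New York,
1983.

\bibitem{GKS} F. Garvan, D. Kim, and D. Stanton, \emph{Cranks and
$t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{G1} P. J. Grabner, \emph{Quasimodular forms as solutions of
modular differential equations}, Int. J. Number Theory \textbf{16}
(2020), 2233--2274.

\bibitem{G2} P. J. Grabner, \emph{Asymptotic expansions for the
coefficients of extremal quasimodular forms and a conjecture of Kaneko
and Koike}, Ramanujan J. \textbf{57} (2022), 1021--1041.

\bibitem{H} W. K. Hayman, \emph{A generalisation of Stirling's formula},
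J. Reine Angew. Math. \textbf{196} (1956), 67--95.

\bibitem{KK} M. Kaneko and M. Koike, \emph{On extremal quasimodular
forms}, Kyushu J. Math. \textbf{60} (2006), 457--470.

\bibitem{KZ} M. Kaneko and D. Zagier, \emph{A generalized Jacobi theta
function and quasimodular forms}, The moduli space of curves, Progr.
Math. \textbf{129}, Birkh\"auser, 1995, 165--172.

\bibitem{Lee1} S. Lee, \emph{Algebraic proof of modular form inequalities
for optimal sphere packings}, arXiv:2406.14659.

\bibitem{Lee2} S. Lee, \emph{Positive quasimodular forms and the sign
uncertainty principle}, arXiv:2608.15415.

\bibitem{MMO} A. Milas, E. Mortenson, and K. Ono, \emph{Number theoretic
properties of Wronskians of Andrews--Gordon series}, Int. J. Number
Theory \textbf{4} (2008), 323--337.

\bibitem{NSZ} K. Nagatomo, Y. Sakai, and D. Zagier, \emph{Modular linear
differential operators and generalized Rankin--Cohen brackets}, Trans.
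Amer. Math. Soc. \textbf{377} (2024).

\bibitem{NS} E. M. Nikishin and V. N. Sorokin, \emph{Rational
approximations and orthogonality}, Amer. Math. Soc., Providence, 1991.

\bibitem{P} F. Pellarin, \emph{On extremal quasi-modular forms after
Kaneko and Koike}, with an appendix by G. Nebe, Kyushu J. Math.
\textbf{74} (2020), 401--413.

\end{thebibliography}

\end{document}
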